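\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}

\title{A Carleman Estimate and Lipschitz Stability\\ for Elastic Waves in Layered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isotropic Lam\'e system in a body made of nested layers. The density and both Lam\'e coefficients vary inside the layers and jump across the interfaces. Under a convexity assumption, we prove a one-parameter global Carleman estimate that also controls the traces on the interfaces. The estimate holds if and only if no interface confines a plane wave, either by total reflection or as a Stoneley wave. When the shear modulus is larger on the inner side, this condition reduces to three explicit inequalities. We deduce boundary observability, and two-sided Lipschitz stability in recovering an $L^2$ source from a single boundary measurement.
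\end{abstract}

\section{Introduction}

Let $D_1\Subset\dots\Subset D_N\Subset\Omega$ be smooth bounded domains of $\R^3$ with connected boundaries, and let $T>0$. The surfaces $\Gamma_j=\partial D_j$ are the \emph{interfaces}, and $\Gamma_*$ is their union. They divide $\Omega$ into \emph{layers} $\Omega_1,\dots,\Omega_{N+1}$, numbered from the inside. The displacement $u$ of an elastic body filling $\Omega$ satisfies
\begin{equation}\label{lame}
\left\{\begin{array}{rll}
Lu:=\rho\,\partial_t^2u-\dv\cS(u)=f(x)R(t,x)&\text{in}&(0,T)\times(\Omega\setminus\Gamma_*),\\
{}[u]=0,\quad[\cS(u)\nu]=0&\text{on}&(0,T)\times\Gamma_*,\\
u=0&\text{on}&(0,T)\times\partial\Omega,\\
u(0,\cdot)=\partial_tu(0,\cdot)=0&\text{in}&\Omega.
\end{array}\right.
\end{equation}
Here $\cS(u)=\lambda(\dv u)I+\mu(\nabla u+\nabla u^{T})$ is the stress, $\nu$ is the outward unit normal, and brackets denote jumps. The coefficients $\rho,\lambda,\mu$ depend on $x$, and all three may jump across $\Gamma_*$. The function $f$ is scalar and $R$ is vector valued. We address the following inverse problem.
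\begin{quote}\itshape
If the medium and the field $R$ are known, does one measurement of the traction on $(0,T)\times\partial\Omega$ determine $f$ in every layer, with Lipschitz stability?
\end{quote}

For smooth coefficients, such questions are treated by Carleman estimates and the method of Bukhgeim and Klibanov \cite{BK}. Layered media are the basic models of seismology, but to our knowledge no Carleman estimate across a jump was known for the time-dependent Lam\'e system. The difficulty is that an interface converts pressure and shear waves into each other, and may carry surface waves of its own \cite{Sto}. We prove such an estimate and determine exactly the jumps for which it holds.

\subsection{Review of related literature}

For the scalar wave equation, Lions \cite{Lions} proved observability across a star-shaped interface when the inner medium is the faster one. Baudouin, Mercado and Osses \cite{BMO} obtained a Carleman estimate for piecewise constant speeds, with a weight built from the Minkowski functional of a convex inclusion. Further scalar results concern non-convex interfaces \cite{BGM}, quantitative unique continuation \cite{Fil}, and multipliers for rough coefficients \cite{EIMO}.

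Our starting point is the work of Baudouin, Imba, Mercado and Osses \cite{BIMO} on variable jumps. Their weight is constant on the interface, and its normal derivative is multiplied there by a constant $\gamma$ which is \emph{not} the ratio of the coefficients. This mismatch makes the interface terms positive. They also combine two weights, so that each covers the region where the other degenerates. We use both ideas. The first one is well suited to elasticity, where two wave speeds jump by different factors and no single ratio is distinguished.

For the Lam\'e system with smooth coefficients, Carleman estimates and inverse problems are studied in \cite{EINT,IIY,IY}. From these works we take the reduction to wave equations for $(u,\dv u,\curl u)$. For layered bodies, Lagnese \cite{Lag} proved controllability by multipliers, under geometric conditions and a monotonicity condition on the elasticity tensors. His media may be anisotropic. Ours are isotropic, but the tensors need not be ordered. Stefanov, Uhlmann and Vasy \cite{SUV} recover piecewise smooth elastic speeds under a convex foliation condition, from the Dirichlet-to-Neumann map rather than from one measurement.

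In \cite{BIMO} the interface terms are handled by integration by parts, and $\gamma$ lies in a bounded range. We take $\gamma$ large and argue microlocally, as Le Rousseau and Robbiano \cite{LRR} and Le Rousseau and Lerner \cite{LRL} do for scalar elliptic operators. The paper \cite{LRL} also proves a necessity result. For Lopatinskii conditions in Carleman estimates we refer to \cite{Tat}. Our main observation is that, as $\gamma\to\infty$, the conditions at complex frequencies reduce to one condition on real plane waves.

\subsection{Basic properties, admissible media and weight function}

Derivatives of piecewise smooth functions are always taken layer by layer. On an interface, the signs $-$ and $+$ refer to the inner and outer sides. We assume the
\begin{quote}{\it - regularity and positivity conditions:}
\begin{equation}\tag{A.1}\label{A1}
\rho,\lambda,\mu\in C^\infty(\overline\Omega_j),\qquad \rho>0,\quad\mu>0,\quad3\lambda+2\mu>0\quad\text{on each }\overline\Omega_j .
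\end{equation}
\end{quote}
The wave speeds are $c_S=\sqrt{\mu/\rho}$ and $c_P=\sqrt{(\lambda+2\mu)/\rho}$. The matrix $Q=\mu I+(\lambda+\mu)\nu\otimes\nu$ is invertible. Since $\cS(u)\nu=Q\partial_\nu u$ on $\partial\Omega$, measuring the traction amounts to measuring $\partial_\nu u$.

We recall some standard facts. The operator $\dv\cS$ has domain
\[
\mathcal D=\{z\in H^1_0(\Omega):\ z\in H^2(\Omega_j)\text{ for all }j,\ [\cS(z)\nu]=0\}.
\]
If $z\in\mathcal D$ and $\dv\cS(z)$ is piecewise $H^1$, then $z$ is piecewise $H^3$ \cite[Chapter 4]{McL}. Solutions of $Lz=F$ are understood with the transmission and boundary conditions of \eqref{lame}. Data in $H_0^1\times L^2$ and $F\in L^1(0,T;L^2)$ give a unique solution of finite energy $E_z=\int_\Omega(\rho|\partial_tz|^2+\cS(z):\nabla z)$. A multiplier supported near $\partial\Omega$ gives, as in \cite{Lions},
\begin{equation}\label{hidden}
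\|\partial_\nu z\|_{L^2((0,T)\times\partial\Omega)}\le C\big(E_z(0)^{1/2}+\|F\|_{L^1(0,T;L^2)}\big).
\end{equation}
If the data lie in $\mathcal D\times H^1_0$ and $F\in W^{1,1}(0,T;L^2)$, then $z\in C(\mathcal D)\cap C^1(H^1_0)\cap C^2(L^2)$. We call such solutions \emph{regular}.

Our geometric assumption is the
\begin{quote}{\it - convexity condition:} there is $\psi\in C(\overline\Omega)$, smooth on each $\overline\Omega_j$ and constant on each $\Gamma_j$, with $\partial_\nu\psi_\pm>0$ on $\Gamma_*$ and $\nabla\psi\ne0$ on $\partial\Omega$, such that
\begin{equation}\tag{A.2}\label{A2}
\Hess_g\psi>0\ \text{ on each }\overline\Omega_j,\qquad\text{for }g=c_S^{-2}dx^2\text{ and }g=c_P^{-2}dx^2 .
\end{equation}
\end{quote}

\begin{remark}
Condition \eqref{A2} holds when the speeds are constant in each layer and the $D_j$ are convex with positive curvature. Indeed, let $p_j$ be the Minkowski functional of $D_j$ about a point $x_0\in D_1$, and put $p_0=|x-x_0|$. Each $p_j^2$ has positive definite Hessian away from $x_0$. In $\Omega_j$, for $j\le N$, take a regularized maximum of $p_{j-1}^2$ and $K'+K(p_j^2-1)$, with $K\gg K'\gg1$. In $\Omega_{N+1}$ take $p_N^2$. Then add constants to get a continuous function. The condition survives $C^1$-small changes of the speeds in each layer. In a spherically symmetric medium, it follows from the Herglotz condition $(r/c)'>0$ for both speeds, with $\psi=e^{Kr^2}$.
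\end{remark}

To state the assumption on the jumps, fix $x_*\in\Gamma_*$, a real vector $\xi$ tangent to $\Gamma_*$ at $x_*$, and $\tau\in\C$. Freeze $\nu$ and the one-sided coefficients at $x_*$. A \emph{profile} at frequency $(\tau,\xi)$ is a function $U:\R\to\C^3$ such that
\[
e^{i(\tau t+\xi\cdot x)}U(y),\qquad y=\nu\cdot x,
\]
solves the frozen homogeneous system in $\{\pm y>0\}$ and the transmission conditions on $\{y=0\}$. On each half-line, $U$ solves a second order differential system with constant coefficients and leading matrix $Q_\pm$. Hence $U$ is determined by $(U(0),U'(0+))$. We call $U$ \emph{confined} if it grows at most polynomially as $y\to-\infty$ and $U'(y)\to0$ as $y\to+\infty$. Such a wave is evanescent or grazing in the outer medium. We impose the
\begin{quote}{\it - jump condition:}
\begin{equation}\tag{A.3}\label{A3}
\text{for all }x_*\in\Gamma_*\text{ and all real }(\tau,\xi)\ne0,\text{ the only confined profile is }U=0 .
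\end{equation}
\end{quote}

\begin{proposition}\label{explicit}
Suppose that $\mu_-\ge\mu_+$ at $x_*$. Then \eqref{A3} holds at $x_*$ if and only if
\begin{equation}\label{three}
c_S^->c_S^+,\qquad c_P^->c_P^+,\qquad b\,n_-\,(b\,m_-+\mu_+m_+)>(2\mu_--\mu_+-b)^2,
\end{equation}
where
\[
m_\pm=\sqrt{1-(c_S^+/c_P^\pm)^2},\qquad n_-=\sqrt{1-(c_S^+/c_S^-)^2},\qquad b=\frac{\rho_-(c_S^+)^2}{1-m_-n_-}.
\]
\end{proposition}

The last inequality in \eqref{three} is the classical criterion for the absence of Stoneley waves; see \cite{Bar}. For example, take $(\rho,c_S,c_P)=(2.9,3.9,6.8)$ outside and $(3.4,4.5,8.1)$ inside, which are typical values at the base of the Earth's crust. The two sides of that inequality are then about $5\cdot10^3$ and $3$. Condition \eqref{three} also holds for $\rho_\pm=1$, $(\lambda_+,\mu_+)=(3,1)$ and $(\lambda_-,\mu_-)=(2,2)$. In this case the shear and bulk moduli jump in opposite directions.

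We now define the weight. For $\gamma\ge1$, let $\psi_\gamma$ be the continuous function equal to $\psi$ in $\Omega_1$ and to $\gamma^{j-1}\psi$ plus a constant in $\Omega_j$. Its slopes $k_\pm=\partial_\nu(\psi_\gamma)_\pm$ on $\Gamma_*$ satisfy
\begin{equation}\label{slopes}
k_+\ge\gamma/C,\qquad 0<k_-/k_+\le C/\gamma .
\end{equation}
The critical points of $\psi$ are finitely many strict local minima inside the layers. Let $\Theta$ be a diffeomorphism that moves each of them, is $C^2$-close to the identity, and equals the identity outside small balls around them. Then $\tilde\psi=\psi\circ\Theta$ also satisfies \eqref{A2}. Moreover, the critical sets of $\psi$ and $\tilde\psi$ have neighborhoods $B,\tilde B\Subset\Omega\setminus\Gamma_*$ such that
\begin{equation}\label{blind}
\inf_B(\tilde\psi-\psi)>0,\qquad\inf_{\tilde B}(\psi-\tilde\psi)>0 .
\end{equation}
For $\beta>0$ we set
\[
\tilde\psi_\gamma=\psi_\gamma\circ\Theta,\qquad\Psi=\max(\psi_\gamma,\tilde\psi_\gamma),\qquad\Phi(t,x)=\Psi(x)-\beta t^2 .
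\]

\subsection{Main results}

Given $M,r_0>0$, let $\mathcal R$ be the set of real fields $R$ such that $|R(0,\cdot)|\ge r_0$ in $\Omega$ and $\|R\|_{W^{2,\infty}(0,T;W^{1,\infty}(\Omega_j))}\le M$ for all $j$.

\begin{theorem}[Lipschitz stability]\label{stab}
Assume \eqref{A1}--\eqref{A3}. There is $T_0>0$ such that, for all $T>T_0$ and $M,r_0>0$, the following hold with some $C>0$.
\begin{enumerate}
\item[(i)] For all $R\in\mathcal R$ and $f\in L^2(\Omega)$, the solution of \eqref{lame} satisfies
\[
C^{-1}\|f\|_{L^2(\Omega)}\le\|\partial_\nu\partial_tu\|_{L^2((0,T)\times\partial\Omega)}\le C\|f\|_{L^2(\Omega)} .
\]
\item[(ii)] Every finite energy solution of $Lz=0$ satisfies $E_z\le C\|\partial_\nu z\|^2_{L^2((0,T)\times\partial\Omega)}$.
\end{enumerate}
\end{theorem}

By the usual duality \cite{Lions}, part (ii) gives exact controllability with $L^2$ Dirichlet controls.

To state the Carleman estimate, write
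\[
\theta=\dv u,\qquad\omega=\curl u,\qquad V=(u,\theta,\omega).
\]
Let $\Sigma$ consist of $\R\times\partial\Omega$ and of both sides of $\R\times\Gamma_*$, and let $\nabla_\Sigma$ be the gradient along $\Sigma$, time included. Define
\begin{align*}
\mathcal I(u)&=\int_{\R\times\Omega}e^{2s\Phi}\big(|\nabla_{t,x}V|^2+s^2|V|^2\big),\\
\mathcal G(u)&=\int_\Sigma e^{2s\Phi}\Big(\sum_{l=0}^2s^{4-2l}|\nabla_\Sigma^lu|^2+|\nabla_\Sigma\partial_\nu u|^2+s^2|\partial_\nu u|^2\Big),\\
\mathcal F(u)&=\int_{\R\times\Omega}e^{2s\Phi}\big(|\nabla_xLu|^2+s^2|Lu|^2\big),\\
\mathcal O(u)&=\int_{\R\times\partial\Omega}e^{2s\Phi}\big(|\partial_t\partial_\nu u|^2+s^2|\partial_\nu u|^2\big).
\end{align*}
Let $\mathcal X_T$ be the space of fields that belong to $H^3(\R\times\Omega_j)$ for all $j$, are supported in $\{|t|<T\}$, and satisfy the transmission and boundary conditions of \eqref{lame}.

\begin{theorem}[Carleman estimate]\label{carl}
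Assume \eqref{A1} and \eqref{A2}.
\begin{enumerate}
\item[(i)] If \eqref{A3} holds, there are $\delta>0$ and $\gamma_0\ge1$ with the following property. For $\gamma\ge\gamma_0$, $T\ge1$ and $0<\beta\le\delta/T$, there are $C,s_0>0$ such that
\begin{equation}\label{CE}
s\,\mathcal I(u)+s\,\mathcal G(u)\le C\big(\mathcal F(u)+s\,\mathcal O(u)\big)\qquad\text{for all }s\ge s_0,\ u\in\mathcal X_T .
\end{equation}
\item[(ii)] Conversely, if \eqref{CE} holds for some $\gamma\ge1$ and some $\beta,T,C,s_0>0$, then \eqref{A3} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) concerns the estimate with its trace term $\mathcal G$. We do not claim that \eqref{A3} is necessary for Theorem \ref{stab}. We observe the whole of $\partial\Omega$, and we make no attempt to optimize $T_0$.
\end{remark}

Section \ref{s2} proves Theorem \ref{carl}(i) in four steps, of which the third is the main one. Section \ref{s3} proves Theorem \ref{stab}. Section \ref{s4} proves Theorem \ref{carl}(ii) and Proposition \ref{explicit}.

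\section{Carleman estimates}\label{s2}

\subsection{A one-parameter global estimate for the layered Lam\'e system}

Until Step 4 we work with the single weight $\varphi=\psi_\gamma-\beta t^2$. We write $\mathcal I_\varphi$ and $\mathcal F_\varphi$ for the above quantities with $\varphi$ in place of $\Phi$. Near $\Sigma$ the two weights coincide.

\subsubsection*{Step 1. Scalar computations}

Fix a layer and a speed $c\in\{c_S,c_P\}$, and put $P_s=e^{s\varphi}(\partial_t^2-c^2\Delta)e^{-s\varphi}$. We use $\|\cdot\|$ for interior $L^2$ norms and $|\cdot|_0$ for $L^2$ norms on the lateral boundary, and we set
\[
\|w\|_{1,s}^2=\|\nabla_{t,x}w\|^2+s^2\|w\|^2,\qquad|w|_{1,s}^2=|\nabla_{t,x}w|_0^2+s^2|w|_0^2 .
\]
Let $g=c^{-2}dx^2$, $\Box=-\partial_t^2+\Delta_g$ and $\langle dv,dw\rangle=-\partial_tv\,\partial_tw+g(\nabla_gv,\nabla_gw)$. Choose $\alpha>0$ such that $\Hess_g\psi\ge2\alpha g$ and $\Hess_g\tilde\psi\ge2\alpha g$ for both speeds. Set
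\[
P_1w=\Box w+s^2\langle d\varphi,d\varphi\rangle w,\qquad P_2w=-2s\langle d\varphi,dw\rangle-s(\Box\varphi-2\alpha)w .
\]
Then $\|P_1w+P_2w\|\le C(\|P_sw\|+\|w\|_{1,s})$.

Let $w\in H^2$ be real and supported in $\{|t|<2T\}$. We integrate by parts with the measures of $g$, and denote by $n$ the outward $g$-unit normal of the layer. This gives
\begin{align}
(P_1w,P_2w)={}&2s\int\big(H(w)-\alpha\langle dw,dw\rangle\big)+2s^3\int\big(H(\varphi)+\alpha\langle d\varphi,d\varphi\rangle\big)w^2+s\int w\langle d\Box\varphi,dw\rangle\nonumber\\
&-s\int_{\partial}\Big(2\partial_nw\langle d\varphi,dw\rangle-\partial_n\varphi\langle dw,dw\rangle+s^2\partial_n\varphi\langle d\varphi,d\varphi\rangle w^2+(\Box\varphi-2\alpha)w\partial_nw\Big),\label{id}
\end{align}
where $H(v)=\Hess_g\psi_\gamma(\nabla_gv,\nabla_gv)-2\beta(\partial_tv)^2$. Since $\gamma\ge1$, the first two brackets are bounded below by
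\[
\alpha|\nabla_gw|_g^2+(\alpha-2\beta)(\partial_tw)^2\qquad\text{and}\qquad3\alpha|\nabla_g\psi|_g^2-(\alpha+2\beta)(\partial_t\varphi)^2 .
\]
Fix $\delta\le\min(\alpha,1)/4$ so small that $4\delta\le|\nabla_g\psi|_g$ outside $B$ and $4\delta\le|\nabla_g\tilde\psi|_g$ outside $\tilde B$, for both speeds. For $|t|<2T$ we have $|\partial_t\varphi|\le4\delta\le1$. Hence the first bracket is coercive, and the second has a positive lower bound outside $B$. For large $s$ we obtain
\begin{equation}\label{bulk}
s\|w\|_{1,s}^2\le C\big(\|P_sw\|^2+s|w|_{1,s}^2+s^3\|w\|_{L^2(\R\times B)}^2\big).
\end{equation}

Next let $w$ be supported in a thin collar on the outer side of an interface, and let $y$ be the signed Euclidean distance to it. On the interface $n=-c\,\partial_y$ and $\nabla_x\varphi=k_+\nu$. We drop the two nonnegative interior integrals in \eqref{id} and keep the boundary integral:
\begin{equation}\label{bdry}
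s\int_{\{y=0\}}c^3k_+\,\mathfrak b_c(w)\le C\big(\|P_sw\|^2+\|w\|_{1,s}^2+|w|_{1,s}^2\big),
\end{equation}
where
\[
\mathfrak b_c(w)=|\partial_yw|^2+\frac{|\partial_tw|^2}{c^2}-|\nabla_{\rm tan}w|^2+s^2\Big(k_+^2-\frac{(\partial_t\varphi)^2}{c^2}\Big)|w|^2-\frac{2\partial_t\varphi}{c^2k_+}\re\big(\partial_tw\cdot\overline{\partial_yw}\big).
\]
Both inequalities extend to complex and vector valued $w$.

\subsubsection*{Step 2. Inside the layers}

Let $u\in\mathcal X_T$ and $F=Lu$. With $d=\nabla\mu/\rho$, the system reads
\begin{equation}\label{sys}
\partial_t^2u=c_P^2\nabla\theta-c_S^2\curl\omega+\theta\,\nabla\lambda/\rho+2(d\cdot\nabla)u+d\times\omega+F/\rho .
\end{equation}
Take the divergence and the curl, and use $\Delta u=\nabla\theta-\curl\omega$ and $\dv\omega=0$. Each component $v$ of $V$ then satisfies
\begin{equation}\label{weak}
|(\partial_t^2-c^2\Delta)v|\le C\big(|\nabla V|+|V|+|\nabla F|+|F|\big),
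\end{equation}
with $c=c_P$ for $\theta$ and $c=c_S$ for $u$ and $\omega$.

On $\Sigma$, the equation expresses $\partial_y^2u$ through $F$ and the derivatives that occur in $\mathcal G$. Also $s|e^{s\varphi}F|_0^2\le C\mathcal F_\varphi(u)$ by the trace inequality. Therefore
\begin{equation}\label{trV}
s|e^{s\varphi}V|_{1,s}^2\le C\big(s\mathcal G(u)+\mathcal F_\varphi(u)\big).
\end{equation}
Apply \eqref{bulk} to each $e^{s\varphi}v$, sum, and absorb the first order terms of \eqref{weak}. With $\mathcal B(u)=s^3\int_{\R\times B}e^{2s\varphi}|V|^2$, we get for large $s$
\begin{equation}\label{step2}
s\mathcal I_\varphi(u)\le C\big(\mathcal F_\varphi(u)+s\mathcal G(u)+\mathcal B(u)\big).
\end{equation}

\subsubsection*{Step 3. At the interfaces}

\begin{proposition}[Interface traces]\label{traces}
Assume \eqref{A1}--\eqref{A3}. There is $\gamma_0$ such that, for $\gamma\ge\gamma_0$, $T\ge1$ and $0<\beta\le\delta/T$,
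\[
s\mathcal G(u)\le C\big(\mathcal F_\varphi(u)+s\mathcal O(u)+\mathcal B(u)\big)\qquad\text{for all large $s$ and all }u\in\mathcal X_T .
\]
\end{proposition}

The proof uses two lemmas. The first one concerns the frozen problem, and it is the only place where $\gamma$ must be large.

For a profile $U$, put $\theta_U=i\xi\cdot U+\nu\cdot U'$ and $\omega_U=i\xi\times U+\nu\times U'$. Consider a point $(t,x_*)$ with $x_*\in\Gamma_*$ and $|\partial_t\varphi|\le1$, and a real triple $(\tau,\xi,s)\ne0$ with $s\ge0$. For a function $v$ of $y\ge0$, let $b_c(v)$ be the value of $\mathfrak b_c$ under the substitution
\[
w\to v(0),\qquad\partial_tw\to i\tau v(0),\qquad\nabla_{\rm tan}w\to i\xi\otimes v(0),\qquad\partial_yw\to v'(0)+sk_+v(0).
\]

\begin{lemma}\label{frozen}
Assume \eqref{A3}. There is $\gamma_0$, independent of the point and of the triple, with the following property for $\gamma\ge\gamma_0$. Let $U_1,\dots,U_{12}$ be profiles at frequency $(\tau+is\partial_t\varphi,\xi)$ such that
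\begin{enumerate}
\item[(a)] each $e^{sk_\pm y}U_l(y)$ grows at most polynomially as $y\to\pm\infty$;
\item[(b)] on the outer side, $\sum_lb_{c_P}(\theta_{U_l})\le0$ and $\sum_lb_{c_S}(\omega_{U_l})\le0$.
\end{enumerate}
Then all the $U_l$ vanish.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples along a sequence $\gamma\to\infty$. Conditions (a) and (b) are unchanged if we multiply $(\tau,\xi,s)$ by $r>0$ and replace $U_l(y)$ by $U_l(ry)$. With $\kappa=sk_+$, we may thus assume
\[
\tau^2+|\xi|^2+\kappa^2=1,\qquad\sum_l\big(|U_l(0)|^2+|U_l'(0+)|^2\big)=1 .
\]
By \eqref{slopes}, the quantities $sk_-$, $s\partial_t\varphi$ and $\partial_t\varphi/k_+$ tend to zero. Along a subsequence, $x_*$, $\tau$, $\xi$, $\kappa$ and the Cauchy data converge. We keep the same letters for the limits. The limit profiles have the real frequency $(\tau,\xi)$ and do not all vanish.

Condition (a) passes to the limit. To see this on the outer side, write the differential system for $e^{\kappa y}U$ in first order form. Take a contour in the open right half-plane around the eigenvalues with positive real part of the limit matrix. The Riesz projectors for this contour converge, and they annihilate the data along the sequence. The inner side is treated in the same way. So $e^{\kappa y}U_l$ grows at most polynomially at $+\infty$, and $U_l$ grows at most polynomially at $-\infty$.

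Suppose first that $\kappa>0$. Then $U_l$ decays exponentially at $+\infty$. If $(\tau,\xi)=0$, then $U_l''=0$ for $y>0$, so $U_l=0$. Otherwise $U_l$ is confined, and it vanishes by \eqref{A3}.

Suppose next that $\kappa=0$ and $\tau=0$. The characteristic exponents are then $\pm|\xi|\ne0$. Hence $U_l$ decays at $+\infty$, and again it vanishes.

Suppose finally that $\kappa=0$ and $\tau\ne0$. Let $(v_l,c)$ be either $(\theta_{U_l},c_P^+)$ or $(\omega_{U_l},c_S^+)$, and put $a=|\xi|^2-\tau^2/c^2$. Then $v_l''=av_l$ for $y>0$, and the limit of (b) is
\[
\sum_l\big(|v_l'(0)|^2-a|v_l(0)|^2\big)\le0 .
\]
Thus $v_l=0$ if $a<0$, and $v_l$ is constant if $a=0$. If $a>0$, then $v_l$ decays by (a). The frozen form of \eqref{sys} expresses $\tau^2U_l$ through $\theta_{U_l}$, $\omega_{U_l}$ and their derivatives. Hence $U_l'\to0$ at $+\infty$, and $U_l=0$ by \eqref{A3}. In every case the normalization is contradicted.
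\end{proof}

The second lemma will give condition (a). We use the tangential calculus with a large parameter \cite[Chapter 2]{LLR}. The variables are $(t,x')\in\R^3$ and $y\ge0$, the dual variables of $(t,x')$ are $(\tau,\xi)$, and $\Op$ is the left quantization. We write $\Lambda$ both for $(\tau^2+|\xi|^2+s^2)^{1/2}$ and for the associated Fourier multiplier. The class $S^m$ is defined by the bounds $|\partial_{t,x',y}^{\,p}\partial_{\tau,\xi}^{\,q}a|\le C_{pq}\Lambda^{m-|q|}$. Homogeneity refers to $(\tau,\xi,s)$. A \emph{cut-off} is a real scalar symbol, homogeneous of degree zero and compactly supported in $(t,x',y)$.

\begin{lemma}\label{grow}
Let $\mathcal A=\Op(A+A_0)$, where $A\in S^1$ is a homogeneous square matrix symbol and $A_0\in S^0$. Let $\varrho_0$ be a point with $y=0$, $s\ge0$ and $\Lambda=1$. Let $\Pi$ be the Riesz projector of $A$, defined near $\varrho_0$, which at $\varrho_0$ selects the eigenvalues with positive real part. Then $\varrho_0$ has a conic neighborhood $\mathcal U$ with the following property. If $\chi,\chi'$ are cut-offs supported in $\mathcal U$ and $\chi'=1$ near $\supp\chi$, then
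\[
|\Lambda^{3/2}\Op(\chi\Pi)W|_0\le C\big(\|\Lambda\Op(\chi')h\|+\|h\|+\|W\|+|\Lambda^{1/2}W|_0\big)
\]
for large $s$, for all $W\in H^2(\{y>0\})$ and $h=(\partial_y-\mathcal A)W$.
\end{lemma}

\begin{proof}
The matrix $J=A\Pi+\Lambda(I-\Pi)$ has its spectrum in the open right half-plane at $\varrho_0$. By Lyapunov's theorem, there is a constant Hermitian matrix $H_0>0$ with $\re(H_0J)\ge\Lambda/C$ near $\varrho_0$. Patching $J$ with $\Lambda J(\varrho_0)$, we extend it from a neighborhood $\mathcal U$ to a symbol that satisfies this inequality everywhere. Now differentiate $(H_0\Lambda^{m+1/2}Z,\Lambda^{m+1/2}Z)$ in $y$, integrate, and use G\aa rding's inequality. For $Z$ vanishing at large $y$, we get
\begin{equation}\label{fo}
|\Lambda^{m+1/2}Z|_0+\|\Lambda^{m+1}Z\|\le C\|\Lambda^m(\partial_y-\Op(J))Z\|,\qquad m=0,1 .
\end{equation}

Since $J\Pi=\Pi A$ in $\mathcal U$, the calculus gives
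\[
(\partial_y-\Op(J))\Op(\chi\Pi)W=\Op(\chi\Pi)h+\Op(R_0)W+\Op(R_{-1})W,
\]
where $R_0\in S^0$ is supported in $\supp\chi$ and $R_{-1}\in S^{-1}$. The same formula for $\chi'$, together with \eqref{fo} for $m=0$, yields
\begin{equation}\label{first}
\|\Lambda\Op(\chi'\Pi)W\|\le C(\|h\|+\|W\|).
\end{equation}

We remove the part $R_0(I-\Pi)$ by one step of Taylor's decoupling \cite{Tay}. If $\mathcal U$ is small, the spectra of $J$ and $A(I-\Pi)$ are at distance at least $\Lambda/C$ there. So the Sylvester equation
\[
KA(I-\Pi)-JK=-R_0(I-\Pi)
\]
has a solution $K\in S^{-1}$ supported in $\supp\chi$. Multiplying by $\Pi$ on the right shows that $K\Pi=0$. Hence $KA-JK=-R_0(I-\Pi)$. For $Z=\Op(\chi\Pi+K)W$ we obtain
\[
(\partial_y-\Op(J))Z=\Op(\chi\Pi+K)h+\Op(R_0)\Op(\chi'\Pi)W+\Op(R'_{-1})W,\qquad R'_{-1}\in S^{-1}.
\]
Apply \eqref{fo} with $m=1$, and then use \eqref{first} and $|\Lambda^{3/2}\Op(K)W|_0\le C|\Lambda^{1/2}W|_0$.
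\end{proof}

\begin{proof}[Proof of Proposition \ref{traces}]
Take $\gamma_0$ from Lemma \ref{frozen}, and fix $\gamma$, $T$ and $\beta$. If the estimate fails, there are sequences $s\to\infty$ and $u\in\mathcal X_T$, whose index we omit, such that
\begin{equation}\label{contra}
\mathcal G(u)=1,\qquad\mathcal F_\varphi(u)+s\mathcal O(u)+\mathcal B(u)=o(s).
\end{equation}
By \eqref{step2}, \eqref{weak} and \eqref{trV}, for each component $v$ of $V$,
\begin{equation}\label{sizes}
\|e^{s\varphi}V\|_{1,s}+|e^{s\varphi}V|_{1,s}=O(1),\qquad\|P_s(e^{s\varphi}v)\|=o(s^{1/2}),\qquad|e^{s\varphi}F|_0=o(1).
\end{equation}
We will show that $\mathcal G(u)\to0$.

\emph{Reduction to first order.} Near a point of $\Gamma_*$ take normal coordinates $(x',y)$, and keep the Cartesian components of $u$. Let $\chi_0(x)$ be smooth, supported in the chart and equal to $1$ on a neighborhood $\mathcal N$ of the point. Outside $\{|t|<2T\}\times\supp\chi_0$, modify the coefficients and $\varphi$ so that all their derivatives are bounded. On each side put
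\[
w=e^{s\varphi}\chi_0u,\qquad W_\pm=\big(\Lambda w,\ (\partial_y-s\partial_y\varphi)w\big).
\]
Solving the equation for $\partial_y^2$ gives
\[
(\partial_y-\mathcal A_\pm)W_\pm=h_\pm,\qquad h_\pm=\big(0,\,-Q^{-1}e^{s\varphi}(\chi_0F+[L,\chi_0]u)\big),
\]
with $\mathcal A_\pm$ as in Lemma \ref{grow}. Recall that $\varphi$ does not depend on $x'$ when $y=0$. So at $y=0$ and $\Lambda=1$, the principal symbol of $\mathcal A_\pm$ is $sk_\pm I$ plus the companion matrix of the system for profiles at frequency $(\tau+is\partial_t\varphi,\xi)$. By \eqref{contra} and \eqref{sizes}, $\|W_\pm\|+\|h_\pm\|=O(1)$.

\emph{The defect measure.} The traces $G=(\Lambda W_-,\Lambda W_+)|_{y=0}$ are bounded in $L^2(\R^3;\C^{12})$. Operators in $\Op(S^{-1})$ have norm $O(1/s)$, so the usual construction of defect measures \cite{Ger} applies. Along a subsequence, it gives a positive Radon measure $\mathfrak m$ on $\R^3\times\{\Lambda=1,\ s\ge0\}$ and measurable matrices $\mathsf M\ge0$ of trace one such that
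\[
(\Op(a)G,G)\to\int\operatorname{tr}(a\mathsf M)\,d\mathfrak m
\]
for all homogeneous matrix symbols $a$ of degree zero with compact support in $(t,x')$. In particular, $|\Op(a)G|_0\to0$ implies $a\mathsf M=0$ almost everywhere. From now on we work over $\{|t|<2T\}\times\mathcal N$.

Apply $\Lambda$ to the conjugated transmission conditions, twice for the displacement and once for the traction. The lower order terms are $O(1/s)$. Hence, almost everywhere, each vector in the range of $\mathsf M$ consists of the inner and outer Cauchy data of a profile at frequency $(\tau+is\partial_t\varphi,\xi)$. Write $\mathsf M=\sum_{l=1}^{12}G_lG_l^*$, and let $U_l$ be the profile with data $G_l$. We check the hypotheses of Lemma \ref{frozen}.

\emph{Condition (a).} Consider the outer side at a point $\varrho_0$. If $\xi=0$ and $s=0$ there, all eigenvalues are imaginary and there is nothing to prove. Otherwise shrink $\mathcal U$ so that $\Lambda\le C(|\xi|+s)$ on it. Then $\chi'=a_0s+a_1\xi_1+a_2\xi_2$ with $a_j\in S^{-1}$. Since $[L,\chi_0]u$ vanishes over $\mathcal N$,
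\[
\|\Lambda\Op(\chi')h_+\|\le C\mathcal F_\varphi(u)^{1/2}+O(1)=o(s^{1/2}).
\]
As $\Lambda\ge s$, Lemma \ref{grow} gives $|\Op(\chi\Pi)\Lambda W_+|_0\to0$. So $\Pi$ annihilates the outer data of the $U_l$ almost everywhere near $\varrho_0$.

Now group the points by their number of eigenvalues with positive real part. Cover each group by countably many such neighborhoods, centered at its own points. On the group, $\Pi$ is the full projector for these eigenvalues. This proves (a) almost everywhere on the outer side. For the inner side, change $y$ into $-y$.

\emph{Condition (b).} Let $\chi$ be a cut-off supported close to $y=0$, and let $v$ be $\theta$ or $\omega$, with speed $c$. Apply \eqref{bdry} to $\tilde w=\Op(\chi)(\chi_0e^{s\varphi}v)$. Commutators of $P_s$ with $\chi_0$ and $\Op(\chi)$ are bounded by the norm $\|\cdot\|_{1,s}$. So \eqref{sizes} gives $\|P_s\tilde w\|^2=o(s)$, and therefore
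\[
\limsup\int_{\{y=0\}}c^3k_+\mathfrak b_c(\tilde w)\le0 .
\]
Use the equation to eliminate $\partial_y^2u$ on $y=0$, and recall that $|e^{s\varphi}F|_0\to0$. Up to errors that tend to zero in $L^2_{\rm loc}$, the traces of $\Lambda(\chi_0e^{s\varphi}v)$ and $e^{s\varphi}\partial_yv$ are then operators of order zero applied to $G$. Their principal symbols are the frozen expressions. They send $G_l$ to $v_l(0+)$ and $v_l'(0+)$, where $v_l$ is $\theta_{U_l}$ or $\omega_{U_l}$. Thus the last integral converges to $\int\chi^2\,e\sum_lb_c(v_l)\,d\mathfrak m$, with a smooth density $e>0$. Since $\chi$ is arbitrary, (b) holds almost everywhere.

By Lemma \ref{frozen}, $\mathsf M=0$ almost everywhere. As $\operatorname{tr}\mathsf M=1$, this means that $\mathfrak m=0$ over $\{|t|<2T\}\times\mathcal N$. So $G\to0$ locally in $L^2$ there.

\emph{The outer boundary.} Near a point of $\partial\Omega$, make the same construction with $W_-$ only. The range of $\mathsf M$ consists of data $(U(0),U'(0))$ with $U(0)=0$. Since $\mathcal O(u)\to0$, we also have $U'(0)=0$ wherever $(\tau,s)\ne0$. Where $\tau=s=0$, the weight does not enter the principal symbol. The proof of (a) then shows that $U$ is a decaying solution of the static frozen system on $y<0$. Because $U(0)=0$, its elastic energy vanishes by integration by parts, and so $U=0$. Again $\mathfrak m=0$.

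Finitely many neighborhoods cover $\Gamma_*\cup\partial\Omega$. Hence $\mathcal G(u)\to0$, which contradicts \eqref{contra}.
\end{proof}

\subsubsection*{Step 4. Conclusion}

Proposition \ref{traces} and \eqref{step2} give
\[
s\mathcal I_\varphi(u)+s\mathcal G(u)\le C\Big(\mathcal F_\varphi(u)+s\mathcal O(u)+s^3\int_{\R\times B}e^{2s\varphi}|V|^2\Big).
\]
The same holds for $\tilde\varphi=\tilde\psi_\gamma-\beta t^2$, with $\tilde B$ in place of $B$. Add the two inequalities. By \eqref{blind}, $e^{2s\varphi}\le e^{-s/C}e^{2s\tilde\varphi}$ on $B$, and $e^{2s\tilde\varphi}\le e^{-s/C}e^{2s\varphi}$ on $\tilde B$. So the integrals over $B$ and $\tilde B$ are absorbed for large $s$. Since $e^{2s\Phi}\le e^{2s\varphi}+e^{2s\tilde\varphi}\le2e^{2s\Phi}$, this proves Theorem \ref{carl}(i).

\subsection{Carleman estimate with the initial velocity}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{carl}(i), let $u\in C(\R;\mathcal D)\cap C^1(\R;H^1_0)\cap H^2(\R;L^2)$ be supported in $\{|t|<T\}$, with $\mathcal F(u)$ and $\mathcal O(u)$ finite. Then, for $s\ge s_0$,
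\begin{equation}\label{CE2}
\int_\Omega e^{2s\Psi}|\partial_tV(0)|^2+s\mathcal I(u)\le C\big(\mathcal F(u)+s\mathcal O(u)\big).
\end{equation}
\end{corollary}

\begin{proof}
First let $u\in\mathcal X_T$. For each component $v$ of $V$, multiply $(\partial_t^2-c^2\Delta)v$ by $e^{2s\Phi}\partial_tv$ and integrate over $(-T,0)\times\Omega_j$. Since $\Phi$ is Lipschitz, \eqref{weak} gives
\[
\int_\Omega e^{2s\Psi}|\partial_tV(0)|^2\le C\big(s\mathcal I(u)+\mathcal F(u)+|e^{s\Phi}V|_{1,s}^2\big).
\]
Now \eqref{CE2} follows from \eqref{trV} and \eqref{CE}.

For general $u$, mollify in time. This commutes with $L$ and preserves the transmission and boundary conditions. By elliptic regularity the mollified fields belong to $\mathcal X_T$. Every term of \eqref{CE2} converges for fixed $s$.
\end{proof}

\section{Lipschitz stability}\label{s3}

We prove Theorem \ref{stab}. Corollary \ref{cor} requires a piecewise $H^1$ source. To reach $L^2$ sources we use compactness and uniqueness, in the manner of \cite{PY}.

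Fix $\gamma=\gamma_0$. Choose $T_1\ge1$ so large that, with $\beta=\delta/T_1$,
\begin{equation}\label{time}
\ell:=\max\Psi-\beta T_1^2/4<\min\Psi .
\end{equation}
Put $T_0=2T_1$ and let $T>T_0$. Fix $\eta\in C_c^\infty(-T_1,T_1)$ with $\eta=1$ on $[-T_1/2,T_1/2]$. Then $\Phi\le\ell$ on the support of $\eta'$. In this section, $\|\cdot\|_T$ denotes the norm of $L^2((0,T)\times\partial\Omega)$.

\subsection{Deriving the observability inequality}

Let $z$ be a regular solution of $Lz=0$ on $\R$, and let $V=(z,\dv z,\curl z)$. The energy $E_{\partial_tz}$ is constant and equivalent to $\|z(t)\|_{\mathcal D}^2+\|\partial_tz(t)\|_{H^1}^2$. For fields in $H^1_0(\Omega)$, the divergence and the curl control the gradient in $L^2$. Together with \eqref{sys}, this gives
\[
E_{\partial_tz}\le C\int_\Omega\big(|\nabla_{t,x}V(t)|^2+|V(t)|^2\big)\qquad\text{for every }t .
\]
Choose $t_0\in(0,T_1/2)$ with $\ell':=\min\Psi-\beta t_0^2>\ell$. Apply \eqref{CE2} to $\eta z$, and keep only the times $|t|<t_0$ on the left. Since $L(\eta z)=\rho(2\eta'\partial_tz+\eta''z)$, we get
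\[
e^{2s\ell'}E_{\partial_tz}\le Cs^2e^{2s\ell}E_{\partial_tz}+Cs\,\mathcal O(\eta z).
\]
Fixing $s$ large and translating time, we find
\begin{equation}\label{obs2}
E_{\partial_tz}\le C\big(\|\partial_\nu\partial_tz\|_{T_0}^2+\|\partial_\nu z\|_{T_0}^2\big).
\end{equation}

Every finite energy solution $z$ is the time derivative of a unique regular solution $Z$. The energy $E_Z$ is equivalent to $\|z(0)\|_{L^2}^2+\|\rho\partial_tz(0)\|_{H^{-1}}^2$. Applying \eqref{obs2} and \eqref{hidden} to $Z$ gives
\begin{equation}\label{obs1}
E_z\le C\big(\|\partial_\nu z\|_{T_0}^2+E_Z\big).
\end{equation}
Next apply \eqref{obs1} to the difference quotients of $z$ in time. Those of $Z$ have energy at most $E_z$. We deduce that
\begin{equation}\label{regul}
\partial_\nu z\in H^1(0,T;L^2(\partial\Omega))\quad\Longrightarrow\quad z\text{ is regular.}
\end{equation}
In particular, if $\partial_\nu z=0$ on $(0,T)\times\partial\Omega$, then $z=0$ by \eqref{regul} and \eqref{obs2}. The last term of \eqref{obs1} is compact with respect to the energy norm, so the usual contradiction argument removes it. This proves part (ii).

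\subsection{Reducing stability to uniqueness}

Fix $R\in\mathcal R$, and let $u$ solve \eqref{lame}. Then $z=\partial_tu$ satisfies
\[
Lz=f\partial_tR,\qquad z(0)=0,\qquad\partial_tz(0)=z^1:=fR(0)/\rho .
\]
The upper bound in part (i) follows from \eqref{hidden}.

Write $z=z_h+z_f$, where $z_h$ solves the homogeneous equation with data $(0,z^1)$. Then $z_f$ has zero data and a source in $W^{1,\infty}(0,T;L^2)$, so it is regular. Its normal derivative is bounded by $C\|f\|_{L^2}$ in
\[
H^1(0,T;L^2(\partial\Omega))\cap L^2(0,T;H^{1/2}(\partial\Omega)).
\]
By \eqref{obs1} for $z_h$,
\[
\|f\|_{L^2}\le C\big(\|\partial_\nu z\|_T+\|\partial_\nu z_f\|_T+\|fR(0)\|_{H^{-1}}\big).
\]
The last two terms are compact in $f$. To get the lower bound for this $R$, it is therefore enough to show that $\partial_\nu z=0$ implies $f=0$.

\subsection{Applying the Bukhgeim--Klibanov method}

Assume that $\partial_\nu z=0$. Then $\partial_\nu z_h=-\partial_\nu z_f$, so $z_h$ is regular by \eqref{regul}. Thus $z$ is regular and $z^1\in H^1_0(\Omega)$. It follows that $f=\rho\,z^1\cdot R(0)/|R(0)|^2$ is piecewise $H^1$. Put
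\[
\mathcal J=\int_\Omega e^{2s\Psi}\big(|\nabla f|^2+s^2|f|^2\big).
\]

We first bound $\mathcal J$ by the initial term in \eqref{CE2}. Let $V=(z,\dv z,\curl z)$. The identity $|a|^2|\nabla f|^2=|a\cdot\nabla f|^2+|a\times\nabla f|^2$, with $a=R(0)/\rho$, shows that
\[
|f|+|\nabla f|+|\nabla z^1|\le C|\partial_tV(0)| .
\]
The gradient of $\psi_\gamma$ has the same direction on both sides of each interface. So there is a smooth field $X$ with $X\cdot\nabla\psi_\gamma\ge1$ outside $B$. From $\int_\Omega\dv(Xe^{2s\psi_\gamma}|z^1|^2)=0$ we get, for large $s$,
\[
s^2\int_\Omega e^{2s\psi_\gamma}|z^1|^2\le C\int_\Omega e^{2s\psi_\gamma}|\nabla z^1|^2+Cs^2\int_Be^{2s\psi_\gamma}|z^1|^2 .
\]
Add the same inequality for $\tilde\psi_\gamma$, and absorb the integrals over $B$ and $\tilde B$ as in Step 4. Since $|f|\le C|z^1|$, we obtain
\begin{equation}\label{J}
\mathcal J\le C\int_\Omega e^{2s\Psi}|\partial_tV(0)|^2 .
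\end{equation}

Now extend $z$ and $\partial_tR$ as odd functions of $t$. Since $z(0)=0$, Corollary \ref{cor} applies to $\eta z$, and $\mathcal O(\eta z)=0$. Using \eqref{J} and $\int e^{-2s\beta t^2}dt\le Cs^{-1/2}$, we find
\[
\mathcal J\le C\mathcal F(\eta z)\le Cs^{-1/2}\mathcal J+C_zs^2e^{2s\ell},
\]
where $C_z$ does not depend on $s$. For large $s$ this yields $\|f\|_{L^2}^2\le2C_ze^{2s(\ell-\min\Psi)}$. By \eqref{time}, letting $s\to\infty$ gives $f=0$.

It remains to make the constant uniform in $R$. The operator $f\mapsto\partial_\nu\partial_tu$ depends linearly on $R$. By \eqref{hidden}, its norm is at most $C\|R\|_{C^1([0,T];L^\infty)}$. Its best lower bound is therefore a continuous function of $R$ for this norm, and we have shown that it is positive on $\mathcal R$. By the Arzel\`a--Ascoli theorem, $\mathcal R$ is compact for the same norm. This completes the proof of Theorem \ref{stab}.

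\section{The jump condition}\label{s4}

\subsection{Proving necessity}

We prove Theorem \ref{carl}(ii). Assume \eqref{CE} and fix $x_*\in\Gamma_*$. Take normal coordinates that are centered and orthonormal at $x_*$, and let $L^0$ be the frozen operator. Fix $\zeta\in C_c^\infty(\R)$ with $\zeta=1$ near $0$. We will correct traction mismatches by adding fields of the form
\begin{equation}\label{corr}
\max(y,0)\,\zeta(y)\,q(t,x').
\end{equation}
Such a field leaves the displacement on $y=0$ unchanged and adds $Q_+q$ to the outer traction.

Let $v(t,x',y)$ be compactly supported, smooth on each closed half-space, and subject to the frozen transmission conditions. Dilate the coordinates by a large factor $r$. In the dilated variables, the true coefficients differ from the frozen ones by $O(1/r)$, with all derivatives, on the support of $v$. So after a correction \eqref{corr} of size $O(1/r)$, the field $v$ defines an element of $\mathcal X_T$ that vanishes near $\partial\Omega$.

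Apply \eqref{CE} to this element with $s=\varepsilon r$, where $0<\varepsilon\le1$. Divide by $r^2e^{2s\Phi(0,x_*)}$ and let $r\to\infty$. Keeping part of the trace term, we get
\[
\varepsilon\int_{\{y=0+\}}\big(|\nabla^2_{t,x'}v|^2+|\nabla_{t,x'}\partial_yv|^2\big)\le C\sum_\pm\int_{\{\pm y>0\}}e^{2\varepsilon k_\pm y}\big(|\nabla_xL^0v|^2+|L^0v|^2\big),
\]
with $C$ independent of $\varepsilon$.

Fix a real $(\tau,\xi)\neq0$. On fields $e^{i(\tau t+\xi\cdot x')}U(y)$, the operator $L^0$ acts as $\mathsf L=\mathsf L_0+\mathsf L_1\partial_y-Q\partial_y^2$, where
\[
\mathsf L_0=(\mu|\xi|^2-\rho\tau^2)I+(\lambda+\mu)\,\xi\otimes\xi,\qquad\mathsf L_1=-i(\lambda+\mu)(\xi\otimes\nu+\nu\otimes\xi).
\]
Let $U$ be compactly supported, piecewise smooth, and such that this field satisfies the transmission conditions. Multiply the field by a cut-off in $(t,x')$ whose width tends to infinity, and correct the traction by \eqref{corr}. After division by the volume, the previous inequality becomes
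\begin{equation}\label{ode}
\varepsilon\big(|U(0)|^2+|U'(0+)|^2\big)\le C\sum_\pm\int_{\{\pm y>0\}}e^{2\varepsilon k_\pm y}\big(|\mathsf LU|^2+|(\mathsf LU)'|^2\big)\,dy .
\end{equation}
By truncation, \eqref{ode} also holds when $e^{\varepsilon k_\pm y}U$ and its derivatives decay exponentially.

Now let $U$ be a confined profile. For $y>0$ it is an exponential polynomial whose derivative tends to zero. So it is the sum of a decaying solution and a constant $a\in\ker\mathsf L_0$. The matrix $\mathsf L_0$ is Hermitian, and its kernel is $\{0\}$, $\C\xi$ or $\xi^\perp$. In each case $\mathsf L_1$ maps the kernel into its orthogonal complement. Hence there is $a_1$ with $\mathsf L_0a_1+\mathsf L_1a=0$.

For $y>0$, replace the constant $a$ by $a\,\zeta(\varepsilon y)+\varepsilon a_1\zeta'(\varepsilon y)$, and call the result $U_\varepsilon$. It equals $U$ near $y=0$, and \eqref{ode} applies to it for small $\varepsilon$. Moreover, $\mathsf LU_\varepsilon$ and its derivative are $O(\varepsilon^2)$ and are supported in $\{0<y<C/\varepsilon\}$. Therefore
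\[
\varepsilon\big(|U(0)|^2+|U'(0+)|^2\big)\le C\varepsilon^3 .
\]
Letting $\varepsilon\to0$ gives $U=0$. This is \eqref{A3}.

\subsection{Making the condition explicit}

We prove Proposition \ref{explicit}. The computations are those of classical plane wave theory \cite{AR}, and the monotonicity of the impedance is used as in \cite{Bar}.

If $\xi=0$, all outer solutions oscillate, so a confined profile vanishes. If $\tau=0$, a confined profile decays on both sides and has zero elastic energy, so it vanishes too. By scaling and symmetry we may thus take $|\xi|=1$ and $\tau>0$.

On each side put $m^2=1-\tau^2/c_P^2$ and $n^2=1-\tau^2/c_S^2$, with nonnegative roots when they are real. Let $U_1,U_2,U_3$ be the components of $U$ along $\xi$, $\nu$ and $\xi\times\nu$. The third one decouples: $U_3''=n^2U_3$, with traction $\mu U_3'$. The first two derive from potentials with $p''=m^2p$ and $q''=n^2q$:
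\begin{equation}\label{pot}
(U_1,U_2)=(ip-q',\ p'+iq),\qquad\text{traction}=(2i\mu U_2+\rho\tau^2q,\ -2i\mu U_1-\rho\tau^2p).
\end{equation}

\emph{The inequalities between the speeds are necessary.} If $c_S^-\le c_S^+$, take $\tau=c_S^+$ and $U=\xi\times\nu$ for $y>0$. If $c_P^-\le c_P^+$, take $\tau=c_P^+$ and $U=\xi$ for $y>0$. In both cases the continuation to $y<0$ involves only imaginary or zero exponents, so $U$ is confined. From now on we assume that $c_S^->c_S^+$ and $c_P^->c_P^+$, and we let $U$ be confined.

\emph{The range $\tau>c_S^+$.} The outer shear waves oscillate, so $U_3=0$ and $q_+=0$. If $\tau>c_P^+$, then also $p_+=0$, and $U=0$. Otherwise $p_+=p_0e^{-m_+y}$ and $p_-'=m_-p_-$, with $m_->m_+\ge0$. Put $\mu_*=\mu_--\mu_+\ge0$. By \eqref{pot}, continuity of the traction gives
\[
\rho_-\tau^2p_-(0)=(\rho_+\tau^2+2\mu_*)p_0,\qquad\rho_-\tau^2q_-(0)=2i\mu_*m_+p_0 .
\]
Continuity of $U_2$ then reads
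\[
\big(\tau^2(\rho_+m_-+\rho_-m_+)+2\mu_*(m_--m_+)\big)p_0=0 .
\]
The coefficient is positive, so $U=0$.

\emph{The range $0<\tau\le c_S^+$.} On each side, $p$ is a multiple of $e^{-m|y|}$, while $q$ and $U_3$ are multiples of $e^{-n|y|}$. Since $\mu_-n_-+\mu_+n_+>0$, we get $U_3=0$. Put $b=\rho\tau^2/(1-mn)$ on each side. By \eqref{pot}, the traction at $y=0\pm$ equals $\mp Z_\pm(U_1,U_2)^T$, where
\[
Z_\pm=\begin{pmatrix}bm&\mp i(2\mu-b)\\ \pm i(2\mu-b)&bn\end{pmatrix}.
\]
So a nonzero confined profile exists exactly when $Z(\tau)=Z_++Z_-$ is singular.

Let $\tau<c_S^+$. On each half-line, consider the integral of $\cS(u):\overline{\nabla u}-\rho\tau^2|u|^2$ for $u=e^{i\xi\cdot x}U(y)$. It is coercive on fields that vanish at $y=0$. Its minimum over $H^1$ fields with $U(0)=a$ is therefore attained at the decaying solution, and it equals $Z_\pm a\cdot\bar a$. Thus $Z(\tau)$ is nonincreasing in $\tau$. It is positive definite for small $\tau$ by Korn's inequality, and it is continuous up to $\tau=c_S^+$.

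It follows that $Z$ is invertible on all of $(0,c_S^+]$ if and only if $Z(c_S^+)$ is positive definite. The diagonal entries of this matrix are positive, so this means $\det Z(c_S^+)>0$. At $\tau=c_S^+$ we have $n_+=0$ and $b_+=\mu_+$, and the determinant condition is the last inequality in \eqref{three}. \qed

\end{document}
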